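\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dme}{\mathcal{D}^{ext}}
\newcommand{\Id}{\mathbf{1}}

\title[Stochastic Extinction via the Resolvent]{Stochastic Extinction \\
\large A Short Proof via the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the extinction theorem of F\"oldes
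and Stacy for Feller processes, under the original assumptions and with the
original rate. The average Lyapunov function $V$ is corrected by the resolvent
of a truncated drift. This turns positivity of the drift on average into
positivity at every point near the extinction set, and Doob's inequality then
suffices to conclude. The argument also shows that extinction fails with
probability $O(1/V)$, locally uniformly in the initial condition, and it gives
a short proof of global extinction.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a random system is whether it is drawn towards an
invariant set when it starts nearby. Let $(X_t)_{t\ge0}$ be a Markov process on
a metric space $\M$, and let $\M_0$ be a closed set that the process never
leaves. Depending on the model, $\M_0$ describes the absence of a species
\cite{HN18,BSc19}, the absence of a disease \cite{BSt19}, or laminar motion of
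a fluid \cite{CZH21}. Convergence of $X_t$ to $\M_0$ is called extinction.

F\"oldes and Stacy \cite{FS24} proved a general extinction criterion which
allows jumps, degenerate noise and a noncompact state space. It is the
counterpart of the persistence theory of Bena\"im \cite{Ben18}, and conclusions
of this kind are the input for the results on convergence in law in
\cite{BHT26}. The purpose of this paper is to prove the criterion by a much
shorter argument.

\subsection{Average Lyapunov Functions}

Suppose that $V$ is a function which can be large only near $\M_0$, and that
its drift $\Lg V$ extends to a continuous function $H$ on $\M$. If $H$ is
bounded below by a positive constant near $\M_0$, then $V(X_t)$ is the sum of a
linearly growing term and a martingale for as long as it stays large, and
extinction is easy to prove. The method of average Lyapunov functions, which
goes back to \cite{Hof81}, asks for less. In \cite{FS24} the hypothesis is
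\begin{equation}\label{intro-avg}
\int H\,d\mu\ge\alpha>0
\quad\text{for every invariant probability measure $\mu$ on $\M_0$.}
\end{equation}
In addition, a function $W$ with $\Lg W\le K-W'$ controls the process at
infinity, and a function $U$ controls variances. The conclusion is that
$\liminf_{t\to\infty}V(X_t)/t\ge\alpha$ with high probability when $V(X_0)$ is
large.

\subsection{Our Method}

We reduce \eqref{intro-avg} to the easy case of a pointwise inequality. For a
small $\epsilon>0$ and a large integer $n$, consider
\begin{equation}\label{intro-F}
F=V-\epsilon W+g,\qquad
g(x)=\E\int_0^\infty e^{-s/n}\big((H+\epsilon W')\wedge n\big)(X_s^x)\,ds .
\end{equation}
The function $g$ is bounded and continuous, and the resolvent equation gives
$\Lg F\ge g/n-\epsilon K$. Now $g/n$ is a long-time average, so the
Krylov--Bogolyubov argument provides an $n$ for which $g/n>\alpha$ on $\M_0$.
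One $n$ serves for all of $\M_0$, compact or not: since $H+\epsilon W'$ has
compact sublevel sets, the failure of the inequality would itself supply the
tightness that the argument requires.

As a result, $\Lg F\ge\alpha-\epsilon K$ outside a compact set disjoint from
$\M_0$. One application of Doob's inequality then gives a lower bound for
$V(X_t)$ that holds at all times (Lemma~\ref{pathwise}). Stability follows from
this bound with a fixed $\epsilon$, and the rate $\alpha$ follows by letting
$\epsilon\to0$.

\subsection{A Brief Summary of Earlier Proofs}

The original proof \cite[Sections 4--6]{FS24} first shows that the law of the
path in Skorokhod space depends continuously on the initial condition. It then
samples the process at stopping times built in two phases, and estimates two
moments of the return times to a compact set. The rate is identified through
the almost sure limit points of empirical occupation measures.

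The simplest earlier argument that we know, and the closest to ours, is that of
Nguyen and Nguyen \cite[Theorem 2.1]{NN26}. They work with $V-cW$ for a large
$c$, truncate its drift from above, and bound time averages of the truncated
drift on a compact set, uniformly over an interval of time horizons. They then
cut time into blocks, stop in each block upon entering the compact set, and
treat three cases according to when this happens. Their hypotheses are in some
respects weaker than those of \cite{FS24}, and they also study variances that
grow faster than linearly, which we do not. Their argument yields some positive
rate, however, and not the rate $\alpha$.

In our proof the single function \eqref{intro-F} replaces both decompositions
of time. We use neither the strong Markov property, nor the Skorokhod topology,
nor empirical occupation measures, and the rate $\alpha$ needs no separate
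theory. Apart from elementary facts, the results quoted are the theorems of
Prokhorov and Portmanteau, Doob's inequality and, for global extinction only,
L\'evy's 0--1 law; see \cite{Kal21}.

Several ingredients are borrowed. Subtracting a multiple of $W$, truncating the
drift, and confining a martingale by a linear envelope are all steps of
\cite{NN26}; related modifications of $V$ appear in \cite{Ben18,HN18}. Passing
from invariant measures to uniform bounds on time averages is standard on
compact sets \cite{Ben18,HN18}. Adding a corrector is the perturbed Lyapunov
function method \cite{BP78,Kus84}, which was applied to extinction in the Lorenz
system in \cite{CZH21} by solving a Poisson equation. Using the resolvent when
that equation cannot be solved is familiar from \cite{KV86}. The martingale
estimates of Section~\ref{maximal} and the use of L\'evy's law in
Section~\ref{global} follow \cite{Ben18,FS24}. Our contribution is
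Lemma~\ref{corrector}, which shows that the assumptions of \cite{FS24} always
provide a bounded corrector, valid on all of $\M_0$ and with arbitrarily small
loss in the rate, together with the proof built on it.

\subsection{Organization of Paper}

Section~\ref{notation} recalls the setting and Section~\ref{results} states the
theorems. Section~\ref{facts} proves two routine lemmas. The main theorem is
proved in Section~\ref{proof}, and its global version in Section~\ref{global}.

\section{Notation and Assumptions}\label{notation}

The setting and the five assumptions are those of \cite[Section 2]{FS24}.
Throughout, $(\M,d)$ is a locally compact Polish space, $\M_0$ is a closed
subset, and $\M_+$ is an open dense subset of $\M$ disjoint from $\M_0$. We
write $\|\cdot\|$ for the supremum norm on the space $C_b(\M)$ of bounded
continuous functions, and $\mu f$ for $\int f\,d\mu$.

On a probability space with a complete right-continuous filtration $(\F_t)$ we
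are given, for each $x\in\M$, an adapted c\`adl\`ag $\M$-valued process $X^x$
with $X_0^x=x$. For bounded measurable $f$, the function
$\Pp_tf(x)\coloneqq\E[f(X_t^x)]$ is measurable in $(t,x)$, and the Markov
property $\E[f(X^x_{s+t})\mid\F_s]=\Pp_tf(X_s^x)$ holds.

\subsection{Invariance and Feller Continuity}

\begin{ass}\label{as1}
The sets $A=\M_0$ and $A=\M_+$ are invariant: for $x\in A$, almost surely the
whole path of $X^x$ lies in $A$.
\end{ass}

\begin{ass}\label{as2}
Each $\Pp_t$ maps $C_b(\M)$ into itself, and $\Pp_tf(x)\to f(x)$ as
$t\downarrow0$ for all $f\in C_b(\M)$ and $x\in\M$.
\end{ass}

We denote by $P_{inv}(\M_0)$ the set of Borel probability measures $\mu$ such
that $\mu(\M_0)=1$ and $\mu\Pp_tf=\mu f$ whenever $t\ge0$ and $f\in C_b(\M)$.

\subsection{The Martingales}

Given continuous functions $f$ and $\Lg f$ on $A=\M$ or $A=\M_+$, and $x\in A$,
put
\begin{equation}\label{Mf}
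M_t^f(x)\coloneqq f(X_t^x)-f(x)-\int_0^t\Lg f(X_s^x)\,ds .
\end{equation}

\begin{deff}
A continuous $f\colon A\to[0,\infty)$ belongs to $\Dme_+(A)$ if, for some
continuous $\Lg f$, every $M^f(x)$ with $x\in A$ is a c\`adl\`ag local
martingale.

A continuous $f\colon A\to\R$ belongs to $\Dme_2(A)$ if, for some continuous
$\Lg f$ and $\Gamma f\ge0$, every $M^f(x)$ with $x\in A$ is a c\`adl\`ag square
integrable martingale and $M_t^f(x)^2-\int_0^t\Gamma f(X_s^x)\,ds$ is a
martingale.
\end{deff}

\subsection{Lyapunov Functions}

A function on $\M$ is called proper if it is continuous and its sublevel sets
are compact.

\begin{ass}\label{as3}
There are proper functions $W,W'\colon\M\to[1,\infty)$ and a constant $K>0$
with $W\in\Dme_2(\M)$ and $\Lg W\le K-W'$.
\end{ass}

\begin{ass}\label{as4}
There are $V\in\Dme_2(\M_+)$ and $\alpha>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
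\item\label{4.1} If $x_n\in\M_+$ and $V(x_n)\to\infty$, then
$d(x_n,\M_0)\to0$.
\item\label{4.2} $\Lg V$ vanishes over $W'$: for each $\eta>0$, the inequality
$|\Lg V|\le\eta W'$ holds on $\M_+$ outside some compact subset of $\M$.
\item\label{4.3} $\Lg V$ has a continuous extension $H\colon\M\to\R$, and
$\mu H\ge\alpha$ for every $\mu\in P_{inv}(\M_0)$.
\end{enumerate}
\end{ass}

\begin{ass}\label{as5}
There are $U\in\Dme_+(\M)$ and a continuous $U'\colon\M\to[0,\infty)$ with
\[
\Lg U\le K-U',\qquad \Gamma W\le KU',\qquad \Gamma V\le KU' .
\]
\end{ass}

Taking the same $K$ in Assumptions~\ref{as3} and~\ref{as5} is no restriction,
as $K$ may be increased.

\begin{rem}\label{consequences}
Since $\M_+$ is dense, the inequality in \ref{4.2} extends to $|H|\le\eta W'$
on the complement in $\M$ of the same compact set. Also, a compact set
$\K\subset\M\setminus\M_0$ lies at positive distance from $\M_0$, so \ref{4.1}
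shows that $V$ is bounded above on $\K\cap\M_+$.
\end{rem}

\section{Main Results}\label{results}

Assumptions~\ref{as1}--\ref{as5} are in force from now on. For $y\in\M_+$
define the event
\[
E^y\coloneqq\Big\{\liminf_{t\to\infty}\frac{V(X_t^y)}{t}\ge\alpha\Big\},
\]
on which $d(X_t^y,\M_0)\to0$ by Assumption~\ref{as4}\ref{4.1}. The three
theorems below are Theorems 3.1, 3.2 and 3.5 of \cite{FS24}. The second is the
main one, and we add to it the estimate \eqref{quant}.

\begin{thm}\label{main}
Let $x\in\M_0$ and suppose that $V(y)\to\infty$ as $y\to x$ in $\M_+$. Then
$\Prb(E^y)\to1$ as $y\to x$ in $\M_+$.
\end{thm}

\begin{thm}\label{main2}
Given $M,\delta>0$, there is $D>0$ such that $\Prb(E^y)\ge1-\delta$ for all
$y\in\M_+$ with $V(y)\ge D$ and $W(y)\le M$. More precisely, there is a
constant $C$ such that
\begin{equation}\label{quant}
\Prb(E^y)\ge1-C\,\frac{W(y)+U(y)}{V(y)}
\qquad\text{for all $y\in\M_+$ with $V(y)>0$.}
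\end{equation}
\end{thm}

\begin{rem}\label{reduction}
The continuous function $W+U$ is bounded on the compact set $\{W\le M\}$, and
also near any point of $\M$. Hence \eqref{quant} implies both the first
assertion of Theorem~\ref{main2} and Theorem~\ref{main}.
\end{rem}

\begin{deff}
An open set $\U\subset\M$ is accessible from $x$ if $\Prb(X_t^x\in\U)>0$ for
some $t\ge0$.
\end{deff}

\begin{thm}\label{main3}
Suppose that $\M=\M_+\cup\M_0$, and that for each $x\in\M_+$ there is $M>0$
such that all the sets $\{V>D\}\cap\{W<M\}$, $D>0$, are accessible from $x$.
Then $\Prb(E^x)=1$ for every $x\in\M_+$.
\end{thm}

\section{General Facts}\label{facts}

The two lemmas of this section are standard. Their proofs are included to keep
the argument complete.

\subsection{The Resolvent}

For $\lambda>0$ and $f\in C_b(\M)$ let
$R_\lambda f\coloneqq\int_0^\infty e^{-\lambda s}\Pp_sf\,ds$. Then
$\|\lambda R_\lambda f\|\le\|f\|$, and $R_\lambda f$ is continuous by
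Assumption~\ref{as2} and dominated convergence.

\begin{lem}\label{resolvent}
Let $g=R_\lambda f$ and $\Lg g\coloneqq\lambda g-f$. Then for all $t\ge0$,
\begin{equation}\label{res-id}
R_\lambda\Pp_tf-R_\lambda f=\Pp_tg-g=\int_0^t\Pp_s\Lg g\,ds .
\end{equation}
Moreover, for each $x\in\M$ the process $M^g(x)$ is a c\`adl\`ag martingale
with $\E[M_t^g(x)^2]\le(2\|g\|+\|\Lg g\|)^2(1+t)$.
\end{lem}

\begin{proof}
By Fubini's theorem,
\[
R_\lambda\Pp_tf(x)=\Pp_tg(x)=e^{\lambda t}\int_t^\infty e^{-\lambda s}\Pp_sf(x)\,ds .
\]
The right side is locally absolutely continuous in $t$, with derivative
$\lambda\Pp_tg(x)-\Pp_tf(x)$ almost everywhere. This proves \eqref{res-id},
which together with the Markov property says that $M^g(x)$ is a martingale.
Finally, $M^g_t(x)$ is a sum of at most $1+t$ orthogonal increments over
intervals of length at most $1$, each bounded by $2\|g\|+\|\Lg g\|$.
\end{proof}

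\subsection{A Maximal Inequality}\label{maximal}

\begin{lem}\label{envelope}
Let $\epsilon>0$ and let $g$ be as in Lemma~\ref{resolvent}. For $y\in\M_+$ set
\[
N_t^y\coloneqq M_t^V(y)-\epsilon M_t^W(y)+M_t^g(y),\qquad
S^y\coloneqq\sup_{t\ge0}\big(|N_t^y|-\epsilon t\big).
\]
There is a constant $B$ such that
\begin{equation}\label{tail}
\Prb(S^y>a)\le\frac{B(1+U(y))}{a}\qquad\text{for all $y\in\M_+$ and $a>0$.}
\end{equation}
\end{lem}

\begin{proof}
Assumption~\ref{as5} gives $M_t^U(y)\ge\int_0^tU'(X_s^y)\,ds-U(y)-Kt$. Thus the
local martingale $M^U(y)$ is bounded below on bounded time intervals, so it is a
supermartingale, and $\E\int_0^tU'(X_s^y)\,ds\le U(y)+Kt$. For $f=V$ and $f=W$
it follows that
\[
\E[M_t^f(y)^2]=\E\int_0^t\Gamma f(X_s^y)\,ds\le K(U(y)+Kt).
\]
With Lemma~\ref{resolvent}, this yields $\E[(N_t^y)^2]\le c(1+U(y))(1+t)$,
where $c$ does not depend on $y$ or $t$.

By taking $B\ge1$ we may assume $a\ge1$. Let $t_k=(2^k-1)a/\epsilon$. If
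$|N_t^y|>a+\epsilon t$ and $t_k\le t<t_{k+1}$, then $|N_t^y|>2^ka$. Doob's
inequality $\Prb(\sup_{t\le T}|N_t^y|>r)\le r^{-2}\E[(N_T^y)^2]$ and the bound
$1+t_{k+1}\le2^{k+1}a(1+1/\epsilon)$ therefore give
\[
\Prb(S^y>a)\le\sum_{k\ge0}\frac{c(1+U(y))(1+t_{k+1})}{4^ka^2}
\le\frac{4c(1+1/\epsilon)(1+U(y))}{a}. \qedhere
\]
\end{proof}

\section{Proof of Main Theorem}\label{proof}

We construct the corrector, integrate the resulting drift inequality, and read
off Theorem~\ref{main2}.

\subsection{The Corrector}

The next lemma is the only place where invariant measures enter.

\begin{lem}\label{corrector}
Let $\epsilon>0$ and $G\coloneqq H+\epsilon W'$. There is an integer $n\ge1$
such that, for $g\coloneqq R_{1/n}(G\wedge n)$, the set
\[
\K\coloneqq\{G+\Lg g\le\alpha\}
\]
is compact and disjoint from $\M_0$.
\end{lem}

\begin{proof}
By Remark~\ref{consequences}, outside a compact set we have
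\begin{equation}\label{G-big}
G\ge\epsilon W'/2\ge|H| .
\end{equation}
Hence $G$ is proper, $G\ge-c$ for some $c\ge0$, and $G\wedge n\in C_b(\M)$.
Since $\Lg g$ is bounded and continuous, $\K$ is compact for every $n$. Also,
\[
G+\Lg g=G-(G\wedge n)+g/n\ge g/n ,
\]
so it is enough to find $n$ with $g/n>\alpha$ on $\M_0$.

Suppose there is no such $n$. Then for each $n$ there is $x_n\in\M_0$ for which
the probability measure
\[
\mu_n\coloneqq\frac1n\int_0^\infty e^{-s/n}\,\Prb(X_s^{x_n}\in\cdot)\,ds
\]
satisfies $\mu_n(G\wedge n)\le\alpha$, and therefore
\begin{equation}\label{trunc}
\mu_n(G\wedge k)\le\alpha\qquad\text{for all } n\ge k\ge1 .
\end{equation}
In particular $\mu_n(G>k)\le(\alpha+c)/k$ for $n\ge k$. As $\{G\le k\}$ is
compact and finite families of measures are tight, the sequence $(\mu_n)$ is
tight. By Prokhorov's theorem, a subsequence converges weakly to a probability
measure $\mu$.

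Each $\mu_n$ is carried by the closed set $\M_0$ (Assumption~\ref{as1}), hence
so is $\mu$. For $f\in C_b(\M)$ and $t\ge0$, identity \eqref{res-id} gives
\[
|\mu_n\Pp_tf-\mu_nf|
=\frac1n\big|R_{1/n}\Pp_tf(x_n)-R_{1/n}f(x_n)\big|\le\frac{2t\|f\|}{n}.
\]
Since $\Pp_tf\in C_b(\M)$, we conclude that $\mu\in P_{inv}(\M_0)$.

Passing to the limit in \eqref{trunc} along the subsequence, and then letting
$k\to\infty$ by monotone convergence, we obtain $\mu G\le\alpha$. Thus $H$ is
$\mu$-integrable by \eqref{G-big}, and $W'\ge1$ gives
$\mu H\le\alpha-\epsilon$. This contradicts Assumption~\ref{as4}\ref{4.3}.
\end{proof}

\subsection{A Pathwise Lower Bound}

\begin{lem}\label{pathwise}
For every $\beta<\alpha$ there are a compact set $\K\subset\M\setminus\M_0$, a
constant $B>0$, and random variables $S^y$ satisfying \eqref{tail}, such that
for each $y\in\M_+$, almost surely for all $t\ge0$,
\begin{equation}\label{key}
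V(X_t^y)\ge V(y)-BW(y)-S^y+\beta t-B\int_0^t\Id_\K(X_s^y)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $\epsilon=(\alpha-\beta)/(K+1)$. Take $G,g,\K$ from Lemma~\ref{corrector}
and $N^y,S^y,B$ from Lemma~\ref{envelope}. Increase $B$ so that
$B\ge\epsilon+2\|g\|$ and $G+\Lg g\ge\alpha-B$ on the compact set $\K$. By
Assumption~\ref{as3}, the function $F\coloneqq V-\epsilon W+g$ on $\M_+$ has
drift
\[
\Lg F\coloneqq H-\epsilon\Lg W+\Lg g\ge G+\Lg g-\epsilon K
\ge\beta+\epsilon-B\Id_\K .
\]
Combining \eqref{Mf} for $V$, $W$ and $g$, and using
$N_t^y\ge-S^y-\epsilon t$, we get
\begin{align*}
F(X_t^y)-F(y)&=\int_0^t\Lg F(X_s^y)\,ds+N_t^y\\
&\ge\beta t-S^y-B\int_0^t\Id_\K(X_s^y)\,ds .
\end{align*}
Since $W\ge1$, the left side is at most
$V(X_t^y)-V(y)+(\epsilon+2\|g\|)W(y)$, and \eqref{key} follows.
\end{proof}

\begin{cor}\label{rate}
Let $y\in\M_+$. Almost surely, if $X^y$ spends only a finite amount of time in
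each compact subset of $\M\setminus\M_0$, then $E^y$ occurs.
\end{cor}

\begin{proof}
Apply Lemma~\ref{pathwise} with $\beta=\alpha-1/j$ for $j=1,2,\dots$. For each
$j$, the variable $S^y$ is almost surely finite by \eqref{tail}, and on the
paths in question the integral in \eqref{key} stays bounded. Dividing by $t$
gives $\liminf_{t\to\infty}V(X_t^y)/t\ge\alpha-1/j$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

\begin{proof}
Take $\K,B,S^y$ from Lemma~\ref{pathwise} with $\beta=\alpha/2$. By
Remark~\ref{consequences} there is $A>0$ with $V<A$ on $\K\cap\M_+$. Fix
$y\in\M_+$ and put $a\coloneqq V(y)-BW(y)-A$. Almost surely on $\{S^y\le a\}$,
the path stays in $\M_+$ and
\begin{equation}\label{trapped}
V(X_t^y)\ge A+\frac{\alpha}{2}t-B\int_0^t\Id_\K(X_s^y)\,ds
\qquad\text{for all }t\ge0 .
\end{equation}
Such a path never meets $\K$. Otherwise, as it is right-continuous and $\K$ is
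closed, there would be a first time $t$ with $X_t^y\in\K$. The integral in
\eqref{trapped} vanishes at that time, so $V(X_t^y)\ge A$, contrary to the
choice of $A$.

Now \eqref{trapped} shows that $V(X_t^y)\to\infty$. By
Remark~\ref{consequences}, the path eventually stays out of any given compact
subset of $\M\setminus\M_0$. So Corollary~\ref{rate} shows that $E^y$ occurs
almost surely on $\{S^y\le a\}$.

Let $p=1-\Prb(E^y)$. Then $pa\le B(1+U(y))$, by \eqref{tail} if $a>0$ and
trivially otherwise. Since $p\le1\le W(y)$,
\[
pV(y)\le B(1+U(y))+BW(y)+A\le(A+2B)\big(W(y)+U(y)\big).
\]
This is \eqref{quant} with $C=A+2B$, and Remark~\ref{reduction} gives the rest.
\end{proof}

\section{Global Extinction}\label{global}

It remains to prove Theorem~\ref{main3}. We show that a path outside $E^x$
would satisfy the hypothesis of Corollary~\ref{rate}.

\begin{proof}
Let $u(x)\coloneqq\Prb(E^x)$ for $x\in\M_+$. The lower limit defining $E^x$ is
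unchanged by a time shift, and by right continuity it may be taken along
rational times. The Markov property at fixed times therefore shows that $u$ is
measurable and that, for each $t\ge0$,
\begin{equation}\label{harmonic}
u(X_t^x)=\Prb(E^x\mid\F_t)\quad\text{almost surely.}
\end{equation}

Let $z\in\M_+$. By the hypothesis and Theorem~\ref{main2}, there are an open
set $\U=\{V>D\}\cap\{W<M\}\subset\M_+$ on which $u\ge1/2$ and a time $t$ with
$\Prb(X_t^z\in\U)>0$. Taking expectations in \eqref{harmonic} gives
\[
u(y)\ge\tfrac12\Prb(X_t^y\in\U)\qquad\text{for all }y\in\M_+ .
\]
The right side is lower semicontinuous in $y$, by Assumption~\ref{as2} and the
Portmanteau theorem. Hence $u$ is bounded away from zero near $z$. It follows
that every compact subset of $\M_+=\M\setminus\M_0$ lies in an open set
$O\subset\M_+$ with $\inf_Ou>0$.

Fix $x\in\M_+$. By \eqref{harmonic} and L\'evy's 0--1 law, almost surely
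$u(X_t^x)\to\Id_{E^x}$ as $t\to\infty$ along the rationals. Thus almost every
path outside $E^x$ avoids each such $O$ at all large rational times, and by
right continuity at all large times. By Corollary~\ref{rate}, almost every path
outside $E^x$ then belongs to $E^x$. This means that $\Prb(E^x)=1$.
\end{proof}

\end{document}
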